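\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Rank one actions that are not loosely Bernoulli]{Rank one $\Z^d$-actions that are not loosely Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

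\begin{abstract}
We study Kakutani equivalence of rank one $\Z^d$-actions whose towers are boxes. For every $d\geq2$ we show that such actions need not be loosely Bernoulli, and that they fall into continuum many even Kakutani classes. We also find the critical exponent for the eccentricities $e_n$ of the towers. If the widths of the towers at least double at each stage and $\sum e_n^{-1}=\infty$, then the action is loosely Bernoulli. If $\sum e_n^{-\theta}<\infty$ for some $\theta<1$, then some rank one action with these eccentricities is not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ergodic transformations are hard to tell apart up to isomorphism, even when they are built by very simple rules. Rank one transformations, which are obtained by repeatedly cutting and stacking a single tower, already include irrational rotations, Chacon's map and many mixing systems.

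These distinctions disappear under {\bf Kakutani equivalence}, which identifies two transformations when they have isomorphic induced maps. The simplest Kakutani class is that of the irrational rotations. Its members are the loosely Bernoulli systems of zero entropy, also called {\bf loosely Kronecker} or standard \cite{Fel,Kat}. Ornstein, Rudolph and Weiss \cite{ORW} proved that every ergodic transformation of rank one, or of finite rank, belongs to this class. Ferenczi \cite{Fer84} extended this to local rank one, and Trujillo \cite{Tru} to certain sequences of towers of small measure. It matters that the towers are indexed by intervals: Ferenczi \cite{Fer85} gave a counterexample with towers indexed by more general finite sets.

In this paper we ask whether the theorem of Ornstein, Rudolph and Weiss holds for $\Z^d$-actions, with boxes in place of intervals.

\subsection{Kakutani equivalence of $\Z^d$-actions}
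The theory was carried over to $\R^d$ by Feldman and Nadler \cite{FN}, and to $\Z^d$ by del Junco and Rudolph \cite{dJR}, Hasfura-Buenaga \cite{HB}, and Johnson and \c{S}ahin \cite{JS1}. Throughout, $|\cdot|$ is the supremum norm on $\Z^d$.

\begin{definition}[\cite{dJR}]\label{def:even}
Let $T$ and $T'$ be free ergodic $\Z^d$-actions on $(X,\mu)$ and $(X',\mu')$. Let $\varphi:X\to X'$ be a measure-preserving orbit equivalence, and define its cocycle $\alpha$ by $\varphi(T^vx)=(T')^{\alpha(x,v)}\varphi(x)$. We call $\varphi$ an {\bf even Kakutani equivalence} if for every $\eta>0$ there are $N_0\geq1$ and $G\subset X$ with $\mu(G)>1-\eta$ such that
\begin{equation}\label{eq:even}
|\alpha(x,v)-v|\leq\eta|v|\qquad\text{whenever $x,T^vx\in G$ and $|v|\geq N_0$.}
\end{equation}
\end{definition}

This is an equivalence relation. As for $d=1$, an action is loosely Kronecker if most of its names on a large cube can be matched to each other by maps of small distortion (Definition~\ref{def:LK}).

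\subsection{Rank one actions and the shape of their towers}
For a box $R=\prod_{i=1}^d[0,r_i)\subset\Z^d$, define the {\bf width} and the {\bf eccentricity} by
\[
w(R)=\min_i r_i,\qquad e(R)=\frac{r_1\cdots r_d}{w(R)^d}.
\]
For $d=2$ the eccentricity is the ratio of the long side to the short side. A rank one $\Z^d$-action is built by cutting and stacking with one tower at each stage, the shapes being boxes $R_n$ with $w(R_n)\to\infty$ (Definition~\ref{def:stacking}).

Johnson and \c{S}ahin \cite{JS1,JS2} proved in 1998 that rank one and finite rank $\Z^d$-actions are loosely Bernoulli when their towers have bounded eccentricity. To our knowledge it has remained open whether any restriction on the shape is needed.

Higher rank versions of other theorems about rank one are known to fail. Downarowicz and Kwiatkowski \cite{DK} disproved the weak closure theorem for $\Z^2$. An example of Rudolph with very long towers has a direction of positive entropy, while Robinson and \c{S}ahin showed that subexponential eccentricity forces all directional entropies to vanish; see \cite{RS} for both results.

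\subsection{Statement of Results}
We prove three results. In all of them $d\geq2$.

\subsubsection{Failure of the loosely Bernoulli property}
Our main result shows that a restriction on the shape is necessary.

\begin{theorem}\label{thm:nonLK}
Let $(e_n)$ be a sequence of positive integers with $\sum_n e_n^{-\theta}<\infty$ for some $\theta\in(0,1)$. Then there is a rank one $\Z^d$-action that is not loosely Bernoulli and whose towers satisfy
\[
e(R_n)=e_n,\qquad w(R_{n+1})\geq2w(R_n).
\]
\end{theorem}

\begin{remark}
In our construction the widths may grow as fast as we like. So for any nondecreasing unbounded function $g$ there are examples with $e(R_n)\leq g(w(R_n))$ for all large $n$. Thus the bound in the theorem of Johnson and \c{S}ahin cannot be replaced by any unbounded function of the size of the tower.
\end{remark}

Here is the idea for $d=2$. We divide $R_{n+1}$ into $e_{n+1}$ squares and fill each square with rows of copies of $R_n$. The rows are shifted horizontally according to a sequence that depends on the square. A map of small distortion cannot shear quickly, and we choose the sequences so that such a map lines up only a proportion $O(e_n^{-\theta})$ of the rows of two different squares. These proportions are summable.

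\subsubsection{A divergence criterion}
The exponent in Theorem~\ref{thm:nonLK} is sharp.

\begin{theorem}\label{thm:LK}
Let $T$ be an ergodic $\Z^d$-action built by cutting and stacking. Suppose that one tower can be chosen from each stage so that the measures of the chosen towers are bounded away from zero and their shapes $R_n$ satisfy
\[
w(R_{n+1})\geq2w(R_n),\qquad \sum_n\frac1{e(R_n)}=\infty.
\]
Then $T$ is loosely Kronecker.
\end{theorem}

This applies to constructions of rank one and of finite rank. When the eccentricity is bounded, the condition on the widths can be arranged by skipping stages. The nesting arguments of \cite{ORW,JS1,JS2} match a fixed proportion of a name at each step. Here the proportion may tend to zero, and we use a Borel--Cantelli argument instead.

\begin{corollary}
Let $a\geq0$. The rank one $\Z^d$-actions with $w(R_{n+1})\geq2w(R_n)$ and $e(R_n)=\lceil n^a\rceil$ are all loosely Bernoulli if and only if $a\leq1$.
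\end{corollary}

The two theorems do not decide borderline sequences such as $e_n\sim n\log^2n$.

\subsubsection{The number of classes}
All rank one transformations lie in one Kakutani class. In higher rank the number of even classes is as large as possible.

\begin{theorem}\label{thm:continuum}
Let $(e_n)$ be as in Theorem~\ref{thm:nonLK}. There are continuum many rank one $\Z^d$-actions with $e(R_n)=e_n$, no two of which are evenly Kakutani equivalent.
\end{theorem}

\subsection*{Structure of the paper}
\S\ref{sec:prelim} fixes our conventions on matchings and towers. Theorem~\ref{thm:LK} is proved in \S\ref{sec:div}. In \S\ref{sec:nonLK} we construct the shift sequences and the actions, and prove Theorem~\ref{thm:nonLK}. In \S\ref{sec:continuum} we vary the widths in this construction to prove Theorem~\ref{thm:continuum}.

\section{Preliminaries}\label{sec:prelim}

All actions preserve a probability measure on a standard Borel space, all partitions are finite and measurable, and invariant null sets are discarded without comment. Intervals and boxes consist of integer points. We write $Q_N=[0,N)^d$, and $\#S$ is the cardinality of $S$.

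\subsection{Matchings and loosely Kronecker actions}

\begin{definition}
Let $S\subset\Z^d$ and $0<\eps<1$. A map $h:S\to\Z^d$ has {\bf distortion at most $\eps$} if
\[
|h(v)-h(v')-(v-v')|\leq\eps|v-v'|\qquad\text{for all }v,v'\in S.
\]
Such a map is injective. Given a partition $\cP$, an {\bf $(\eps,N,\cP)$-match} from $x$ to $y$ is a map $h:S\to Q_N$ of distortion at most $\eps$, where $S\subset Q_N$ and $\#S\geq(1-\eps)N^d$, such that $T^vx$ and $T^{h(v)}y$ lie in the same atom of $\cP$ for every $v\in S$. We let $\Ball_N(x,\eps,\cP)$ be the set of $y$ for which there is such a match.
\end{definition}

\begin{definition}\label{def:LK}
An ergodic $\Z^d$-action is {\bf loosely Kronecker} if for every $\cP$, every $\eps\in(0,1)$ and all sufficiently large $N$, there is a set $E$ with $\mu(E)>1-\eps$ such that $E\subset\Ball_N(x,\eps,\cP)$ for all $x\in E$.
\end{definition}

For actions of zero entropy this is the loosely Bernoulli property of \cite{JS1}, where matches are extended to permutations of $Q_N$.

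Let $\eps<1/3$, and let $h_1,h_2$ be $(\eps,N,\cP)$-matches from $z$ to $x$ and from $z$ to $y$, with domains $S_1,S_2$. The map $h_2\circ h_1^{-1}$, defined on $h_1(S_1\cap S_2)$, has distortion at most $2\eps/(1-\eps)\leq3\eps$. Therefore
\begin{equation}\label{eq:triangle}
x,y\in\Ball_N(z,\eps,\cP)\quad\Longrightarrow\quad y\in\Ball_N(x,3\eps,\cP).
\end{equation}

\subsection{Towers and tiles}
A {\bf tower} consists of a box $R$, its shape, and a set $B\subset X$, its base, such that the levels $T^vB$, $v\in R$, are disjoint.

\begin{definition}\label{def:stacking}
The action $T$ is {\bf built by cutting and stacking} if for each $n\geq1$ we are given finitely many disjoint towers, called stage $n$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $(R,B)$ is a tower of stage $n$, then $B$ is a union of levels $T^cB'$ of towers $(R',B')$ of stage $n+1$, and $c+R\subset R'$ for each of these levels.
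\item Let $\cQ_n$ be the partition into the levels of stage $n$ and the complement of their union. The increasing sequence $(\cQ_n)$ generates the $\sigma$-algebra.
\end{enumerate}
It has {\bf rank one} if, in addition, each stage consists of one tower, the measures of these towers tend to $1$, and their widths tend to infinity.
\end{definition}

Rank one actions are free, ergodic and of zero entropy; see \cite{RS}. For them, loosely Bernoulli and loosely Kronecker mean the same thing.

Suppose that one tower $(R_n,B_n)$ has been chosen from each stage. We write
\[
w_n=w(R_n),\qquad e_n=e(R_n),\qquad X_n=\bigcup_{v\in R_n}T^vB_n,
\]
and define the position $p_n:X_n\to R_n$ by $x\in T^{p_n(x)}B_n$. An {\bf $n$-tile} of $x$ is a box $c+R_n$ with $T^cx\in B_n$. Thus $v$ lies in an $n$-tile of $x$ exactly when $T^vx\in X_n$, and then $c=v-p_n(T^vx)$. Distinct $n$-tiles of $x$ are disjoint. By (i), for $n<m$ an $n$-tile of $x$ is either contained in or disjoint from any given $m$-tile of $x$.

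By (ii), for every partition $\cP$ there are sets $Z_n$ with $\mu(Z_n)\to0$ such that
\begin{equation}\label{eq:approx}
\text{$A\setminus Z_n$ lies in one atom of $\cP$ for every atom $A$ of $\cQ_n$.}
\end{equation}

\section{The divergence criterion}\label{sec:div}

In this section $T$ and its towers satisfy the assumptions of Theorem~\ref{thm:LK}, and $\nu=\mu\times\mu$. We first show that two independent points have almost coinciding tiles at infinitely many stages. We then match these tiles by translations.

\subsection{Almost coinciding tiles}
For $0<\gamma\leq1/4$ put
\[
A_n(\gamma)=\{(x,y)\in X_n\times X_n:|p_n(x)-p_n(y)|\leq\gamma w_n\}.
\]

\begin{lemma}\label{lem:BC}
We have $\nu(\limsup_nA_n(\gamma))=1$.
\end{lemma}

\begin{proof}
Write $A_n=A_n(\gamma)$ and $c_0=\inf_n\mu(X_n)>0$. We consider only $n\geq2$, so that $2\gamma w_n+1\leq w_n$. Each point of $R_n$ is within $\gamma w_n$ of at least $(\gamma w_n)^d$ and at most $w_n^d$ points of $R_n$. Since $c_0\leq\mu(B_n)\,\#R_n\leq1$, we get
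\begin{equation}\label{eq:first}
\frac{c_0^2\gamma^d}{e_n}\leq\nu(A_n)\leq\frac1{e_n}.
\end{equation}

Let $n<m$, and let $r_1,\dots,r_d$ be the sides of $R_n$. The levels of $X_m$ that lie in $X_n$ are indexed by a disjoint union of boxes $c+R_n\subset R_m$, $c\in C$, and the other levels of $X_m$ are disjoint from $X_n$. We count the possible values of $(p_m(x),p_m(y))$ on $A_n\cap A_m$.

There are at most $\#R_m$ values of $p_m(x)$, and each determines $p_n(x)$. There are then at most $w_n^d$ values of $p_n(y)$. Finally, $p_m(y)-p_n(y)$ is an element of $C$ lying in a prescribed cube of side $w_m$. A translate of $R_n$ contains at most one element of $C$, so this cube contains at most $\prod_i(w_m/r_i+1)$ of them. Each pair of levels has measure at most $(\#R_m)^{-2}$. Hence
\begin{equation}\label{eq:second}
\nu(A_n\cap A_m)\leq\frac1{e_m}\prod_{i=1}^d\Big(\frac{w_n}{r_i}+\frac{w_n}{w_m}\Big)
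\leq\frac1{e_m}\Big(\frac1{e_n}+2^d\,2^{n-m}\Big).
\end{equation}

Let $\sigma_M=\sum_{n=2}^Me_n^{-1}$, which tends to infinity. By \eqref{eq:first} and \eqref{eq:second},
\[
\sum_{n=2}^M\nu(A_n)\geq c_0^2\gamma^d\sigma_M,\qquad
\sum_{n,m=2}^M\nu(A_n\cap A_m)\leq\sigma_M^2+(1+2^{d+1})\sigma_M.
\]
The Kochen--Stone lemma \cite{KS} states that if $\sum_n\nu(A_n)=\infty$, then
\[
\nu(\limsup_nA_n)\geq\limsup_{M\to\infty}\frac{\big(\sum_{n\leq M}\nu(A_n)\big)^2}{\sum_{n,m\leq M}\nu(A_n\cap A_m)}.
\]
So $\limsup_nA_n(\gamma)$ has positive measure for every $\gamma$.

For fixed $v\in\Z^d$, the set of $x\in X_n$ with $p_n(x)+v\notin R_n$ has measure at most $d|v|/w_n$, which is summable. Thus for almost every $x$ we have $p_n(T^vx)=p_n(x)+v$ for all large $n$ with $x\in X_n$. It follows that, up to a null set, $\limsup_nA_n(\gamma)$ contains all images of $\limsup_nA_n(\gamma/2)$ under the maps $T^v\times T^{v'}$. These maps form an ergodic action of $\Z^d\times\Z^d$, so the union of the images has full measure.
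\end{proof}

\subsection{Proof of Theorem~\ref{thm:LK}}
Fix $\cP$ and $\eps\in(0,1/3)$, and let $\gamma=\eps^2/(20d)$. Choose $n_0$ so that the set $Z=Z_{n_0}$ of \eqref{eq:approx} has measure less than $\eps^2/10$. By Lemma~\ref{lem:BC} there is $n_1$ such that
\[
A=\bigcup_{n=n_0}^{n_1}A_n(\gamma)\quad\text{satisfies}\quad\nu(A)>1-\eps^2/10.
\]
Let $\ell$ be the longest side of the boxes $R_n$, $n\leq n_1$.

Fix $x,y\in X$. For $n_0\leq n\leq n_1$, call an $n$-tile $\tau$ of $x$ \emph{good} if $\tau+u_\tau$ is an $n$-tile of $y$ for some vector $u_\tau$ with $|u_\tau|\leq\gamma w_n$. If $(T^vx,T^vy)\in A$, then $v$ lies in a good tile. The good tiles that are maximal under inclusion are pairwise disjoint.

The \emph{core} of a maximal good $n$-tile $\tau$ is the set of its points at distance at least $2\gamma w_n/\eps$ from $\Z^d\setminus\tau$. It omits a proportion at most $4d\gamma/\eps=\eps/5$ of $\tau$. Define $h(v)=v+u_\tau$ on the core of $\tau$.

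Suppose that $v$ and $v'$ lie in the cores of distinct maximal good tiles $\tau$ and $\tau'$, of stages $n\geq n'$. Since $v'\notin\tau$,
\[
|u_\tau-u_{\tau'}|\leq2\gamma w_n\leq\eps|v-v'|.
\]
So $h$ has distortion at most $\eps$. Moreover, $T^vx$ and $T^{h(v)}y$ lie in the same level of a tower of stage at least $n_0$, hence in the same atom of $\cQ_{n_0}$.

Let $S$ be the set of $v\in Q_N$ such that $h(v)$ is defined and lies in $Q_N$, and such that $T^vx\notin Z$ and $T^{h(v)}y\notin Z$. By \eqref{eq:approx}, $T^vx$ and $T^{h(v)}y$ lie in the same atom of $\cP$ for $v\in S$. Since $h$ is injective,
\[
\#(Q_N\setminus S)\leq Y(x,y)+\frac\eps5(N+2\ell)^d+2d\ell N^{d-1},
\]
where
\[
Y(x,y)=\sum_{v\in Q_N}\big(\mathbf 1_{A^c}(T^vx,T^vy)+\mathbf 1_Z(T^vx)+\mathbf 1_Z(T^vy)\big).
\]
The integral of $Y$ is at most $3\eps^2N^d/10$. By Markov's inequality, $Y\leq\eps N^d/2$ on a set of measure greater than $1-\eps$. For large $N$, the map $h|_S$ is an $(\eps,N,\cP)$-match for every pair in this set.

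By Fubini's theorem, for every large $N$ there is $z$ with $\mu(\Ball_N(z,\eps,\cP))>1-\eps$. By \eqref{eq:triangle}, any two points of this ball admit a $(3\eps,N,\cP)$-match. Since $\eps$ and $\cP$ were arbitrary, $T$ is loosely Kronecker.\qed

\section{Rank one actions that are not loosely Kronecker}\label{sec:nonLK}

From now on we fix $\theta\in(0,1)$ and positive integers $e_n$ with $\sum_ne_n^{-\theta}<\infty$. In particular $e_n\to\infty$. We also fix a prime $q$ and a number $\eps_0$ by
\begin{equation}\label{eq:q}
q^{1-\theta}\geq242,\qquad\eps_0=1/q.
\end{equation}

\subsection{Auxiliary lemmas}
The next definition describes the pairs of rows that a map of distortion at most $\eps_0$ can line up. One should think of $a_i$ and $b_j$ as horizontal shifts of rows of tiles of length $e$ and height $1$.

\begin{definition}\label{def:chain}
Let $e\geq1$ be an integer and let $a,b:\Z\to\Z$. A finite set $\Gamma\subset\Z^2$ is an {\bf $e$-chain} for $(a,b)$ if any two elements $(i,j),(i',j')\in\Gamma$ satisfy
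\begin{align}
|(j-j')-(i-i')|&\leq\eps_0|i-i'|+3,\label{eq:chain1}\\
\dist\big((b_j-b_{j'})-(a_i-a_{i'}),\,e\Z\big)&\leq\eps_0|i-i'|+3.\label{eq:chain2}
\end{align}
\end{definition}

A subset of an $e$-chain is an $e$-chain. Also, \eqref{eq:chain1} gives
\begin{equation}\label{eq:sym}
|j-j'|\leq2|i-i'|+6,\qquad|i-i'|\leq2|j-j'|+6.
\end{equation}

We first construct a family of sequences whose chains are short on average. It is a product construction on digits, of the kind used in \cite{BBH} for permutations with short common subsequences. Identify $\F_q$ with $\{0,\dots,q-1\}$, and let $[s]$ be the residue of an integer $s$ in this set. The $k$-th digit of $i\in\Z$ is $i_k=[\lfloor i/q^k\rfloor]$. For $m\geq0$ and $t=(t_0,\dots,t_{m-1})\in\F_q^m$ put
\[
a^t_i=\sum_{k=0}^{m-1}q^k\,[t_ki_k].
\]
This sequence is $q^m$-periodic and takes values in $[0,q^m)$. For $D\geq1$, a {\bf $D$-block} is an interval $[sD,(s+1)D)$ with $s\in\Z$.

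\begin{lemma}\label{lem:digits}
Suppose that $m=0$ or $e\geq4q^m$. Let $s,t\in\F_q^m$, and let $\Gamma$ be an $e$-chain for $(a^s,a^t)$ contained in a product of two $q^m$-blocks. Then
\[
\#\Gamma\leq\beta(s,t):=121^m\,q^{\#\{k\,:\,s_k=t_k\}}.
\]
Moreover, $\sum_{s\in\F_q^m}\beta(s,t)\leq(242q)^m$ for every $t$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $e\geq4q^m$. The integer appearing in \eqref{eq:chain2} then has absolute value less than $2q^m\leq e/2$. Its distance from $e\Z$ is therefore its absolute value.

Call a product of two $q^k$-blocks a $k$-cell. Let $0\leq k<m$, and fix a $(k+1)$-cell together with a point $(i',j')\in\Gamma$ in it. Let $(i,j)$ be any point of $\Gamma$ in the same cell. Since $|i-i'|<q^{k+1}$, the right-hand sides of \eqref{eq:chain1} and \eqref{eq:chain2} are at most $4q^k$.

The digits of $i$ and $i'$ above the $k$-th agree, as do those of $j$ and $j'$. The digits below the $k$-th contribute less than $q^k$ in absolute value to each of $i-i'$, $j-j'$, $a^s_i-a^s_{i'}$ and $a^t_j-a^t_{j'}$. Dividing \eqref{eq:chain1} and \eqref{eq:chain2} by $q^k$, we obtain
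\begin{gather*}
|(j_k-i_k)-(j'_k-i'_k)|\leq5,\\
\big|([t_kj_k]-[s_ki_k])-([t_kj'_k]-[s_ki'_k])\big|\leq5.
\end{gather*}
Hence the pair
\[
(j_k-i_k,\ t_kj_k-s_ki_k)\in\F_q^2
\]
takes at most $121$ values on the part of $\Gamma$ in our cell. If $s_k\neq t_k$, this pair determines $(i_k,j_k)$. If $s_k=t_k$, it leaves at most $q$ possibilities.

So a $(k+1)$-cell contains at most $121$ $k$-cells meeting $\Gamma$ in the first case, and at most $121q$ in the second. The set $\Gamma$ lies in one $m$-cell, and $0$-cells are points. Multiplying over $k$ gives the first assertion. The second follows from $\sum_s\beta(s,t)=121^m(2q-1)^m$.
\end{proof}

We need arbitrarily many sequences, with a bound for every pair. We get them by cycling through the sequences $a^t$ at widely separated speeds, as in Feldman's patterns \cite{Fel}.

\begin{lemma}\label{lem:sequences}
Let $C_1=504q$. For all integers $e,K\geq1$ there are an integer $M\geq1$ and $M$-periodic sequences $a^{(0)},\dots,a^{(K-1)}:\Z\to\Z$ with the following property. If $k\neq l$ and $\Gamma$ is an $e$-chain for $(a^{(k)},a^{(l)})$ whose projection to the first coordinate has diameter at most $M$, then
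\[
\#\Gamma\leq C_1e^{-\theta}M.
\]
\end{lemma}

\begin{proof}
Let $m$ be the largest integer with $4q^m\leq e$ if $e\geq4$, and let $m=0$ otherwise. Put $D=q^m$, so that $D>e/(4q)$. Let $t:\Z\to\F_q^m$ be a $D$-periodic map that takes each value once in a period. Define
\[
\rho_k=D(8D)^k,\qquad P_k=D\rho_k,\qquad M=P_K,\qquad
a^{(k)}_i=a_i^{\,t(\lfloor i/\rho_k\rfloor)}.
\]
The sequence $a^{(k)}$ has period $P_k$, which divides $M$. On each $\rho_k$-block it agrees with one sequence $a^s$, and we call $s$ the \emph{label} of the $D$-blocks in that $\rho_k$-block. In a $P_k$-block, each label is carried by exactly $P_k/D^2$ of the $D$-blocks.

Let $\Gamma$ be as in the statement. Call the coordinate belonging to the smaller of $k,l$ \emph{fast} and the other one \emph{slow}. Put $P=P_{\min(k,l)}$, and note that $\rho_{\max(k,l)}\geq8P$.

Consider the points of $\Gamma$ whose fast coordinate lies in a given $P$-block. By \eqref{eq:sym}, their slow coordinates form a set of diameter at most $6P$. So at most two labels, say $t'$ and $t''$, occur on the slow side. If the fast coordinate is further restricted to one $D$-block, with label $s$, then the slow coordinates form a set of diameter at most $6D$, which meets at most seven $D$-blocks. By Lemma~\ref{lem:digits} and the symmetry of $\beta$, there are at most $7(\beta(s,t')+\beta(s,t''))$ such points. Summing over the $D$-blocks and using \eqref{eq:q}, we find that the given $P$-block accounts for at most
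\[
14\,\frac P{D^2}\,(242q)^m=14P\Big(\frac{242}q\Big)^m\leq14PD^{-\theta}
\]
points of $\Gamma$.

By \eqref{eq:sym} again, the fast coordinates of all points of $\Gamma$ form a set of diameter at most $8M$. This set meets at most $9M/P$ of the $P$-blocks. Hence $\#\Gamma\leq126MD^{-\theta}\leq C_1e^{-\theta}M$.
\end{proof}

\subsection{Construction of the actions}\label{sec:construction}
For each $n\geq1$ apply Lemma~\ref{lem:sequences} with $e=e_n$ and $K=e_{n+1}$. Denote the resulting period by $M_n$ and the sequences by $a^{n,k}$, $0\leq k<e_{n+1}$. Given positive integers $w_1,w_2,\dots$, put
\[
L_n=M_nw_n,\qquad\Lambda_n=e_nM_nw_n.
\]
We call $(w_n)$ {\bf admissible} if $w_1=1$ and $w_{n+1}$ is a multiple of $2^{n+2}\Lambda_n$ for every $n$.

Fix an admissible sequence. The box
\[
R_n=[0,e_nw_n)\times[0,w_n)^{d-1}
\]
has width $w_n$ and eccentricity $e_n$. It is the disjoint union of the cubes
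\[
K_{n,k}=[kw_n,(k+1)w_n)\times[0,w_n)^{d-1},\qquad0\leq k<e_n.
\]
Let $o_k=(kw_{n+1},0,\dots,0)$ be the corner of $K_{n+1,k}$. The boxes
\begin{equation}\label{eq:rows}
o_k+w_n\big(a^{n,k}_i+e_ns,\ i,\ z\big)+R_n,\qquad s,i\in\Z,\quad z\in\Z^{d-2},
\end{equation}
form a tiling of $\Z^d$ that is invariant under $\Lambda_n\Z^d$. We call $i$ the \emph{row} of the box \eqref{eq:rows}. For each $k$ we keep those boxes \eqref{eq:rows} that are contained in $K_{n+1,k}$. This gives disjoint boxes $c+R_n\subset R_{n+1}$, with $c$ ranging over a set $\mathcal C_n$. As $w_n$ divides $w_{n+1}$, points are left uncovered only near the two faces of each cube that are perpendicular to the first axis. Their proportion is at most $2e_nw_n/w_{n+1}\leq2^{-n-1}$.

These data define a rank one action in the usual way. Let $X_n=R_n\times\mathcal C_n\times\mathcal C_{n+1}\times\cdots$, and embed $X_n$ in $X_{n+1}$ by
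\[
(p,c_n,c_{n+1},\dots)\mapsto(p+c_n,c_{n+1},\dots).
\]
The union $X=\bigcup_nX_n$ carries a probability measure $\mu$ whose restriction to each $X_n$ is proportional to the product of the uniform measures, and
\begin{equation}\label{eq:measure}
\mu(X_n)\geq1-2^{-n}.
\end{equation}
Let $p_n$ be the first coordinate on $X_n$. For almost every $x$ and every $v$, we have $p_n(x)+v\in R_n$ for all large $n$, and $T^vx$ is obtained by adding $v$ to $p_n(x)$. The towers of $T$ have shapes $R_n$ and bases $B_n=p_n^{-1}(0)$.

Let $\cP_n$ be the partition of $X$ into the sets $p_n^{-1}(K_{n,k})$, $0\leq k<e_n$, and $X\setminus X_n$. An {\bf $n$-cube of $x$ with index $k$} is a set $c+K_{n,k}$ with $T^cx\in B_n$. The $n$-cubes of $x$ are pairwise disjoint. If an $n$-cube meets a cube of side at most $w_n$, it contains a vertex of that cube. Therefore
\begin{equation}\label{eq:cubes}
\text{a cube of side at most $w_n$ meets at most $2^d$ of the $n$-cubes of $x$.}
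\end{equation}

\subsection{The main proposition}
We show that if a map of small distortion matches the indices of $n$-cubes, then it also matches the indices of $(n+1)$-cubes, up to a summable error.

\begin{proposition}\label{prop:main}
Let $x,y\in X$ and $S\subset Q_N$, and let $h:S\to\Z^d$ have distortion at most $\eps_0$. For each $n$, let $S_n$ be the set of $v\in S$ such that $v$ lies in an $n$-cube of $x$ and $h(v)$ lies in an $n$-cube of $y$ with the same index. If $N\geq L_n$, then
\[
\#(S_n\setminus S_{n+1})\leq C_2e_n^{-\theta}N^d,\qquad\text{where }C_2=2^{d+2}C_1.
\]
\end{proposition}

\begin{proof}
Write $w=w_n$, $e=e_n$, $M=M_n$ and $L=L_n$. A \emph{segment} is a set of $L$ consecutive points on a line parallel to the second axis. The cube $Q_N$ is covered by at most $2N^d/L$ segments. So it suffices to prove that every segment $I$ satisfies
\begin{equation}\label{eq:segment}
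\#\big(I\cap(S_n\setminus S_{n+1})\big)\leq2^{d+1}C_1e^{-\theta}L.
\end{equation}

\textbf{1. Reduction to a pair of cubes.}
By construction, every $n$-tile lies in an $(n+1)$-cube. Thus for $v\in S_n\setminus S_{n+1}$, the points $v$ and $h(v)$ lie in $(n+1)$-cubes of $x$ and of $y$ with different indices.

The segment $I$ meets at most two $(n+1)$-cubes of $x$. The set $h(I\cap S)$ lies in a cube of side $2L\leq w_{n+1}$, so by \eqref{eq:cubes} it meets at most $2^d$ of the $(n+1)$-cubes of $y$. Fix an $(n+1)$-cube $U$ of $x$ and an $(n+1)$-cube $U'$ of $y$, with indices $k\neq l$, and put
\[
V=\{v\in I\cap S_n: v\in U,\ h(v)\in U'\}.
\]
To prove \eqref{eq:segment} it is enough to show that $\#V\leq C_1e^{-\theta}L$.

\textbf{2. The rows form a chain.}
Write $a=a^{n,k}$ and $b=a^{n,l}$, and let $o,o'$ be the corners of $U,U'$. For $v\in V$, let $i$ be the row in $U$ of the $n$-tile containing $v$, and let $j$ be the row in $U'$ of the $n$-tile containing $h(v)$. Let $\Gamma$ be the set of pairs $(i,j)$ obtained in this way.

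Let $\kappa$ be the common index of the $n$-cubes containing $v$ and $h(v)$. By \eqref{eq:rows}, the first two coordinates of these points are
\begin{align*}
v_1&=o_1+w(a_i+es+\kappa)+\xi_1,&v_2&=o_2+wi+\xi_2,\\
h(v)_1&=o'_1+w(b_j+es'+\kappa)+\xi'_1,&h(v)_2&=o'_2+wj+\xi'_2,
\end{align*}
where $s,s'\in\Z$ and $\xi_1,\xi_2,\xi'_1,\xi'_2\in[0,w)$. Put $\Delta(v)=\big(h(v)-v-o'+o\big)/w$. The index $\kappa$ cancels on subtraction, and we get
\begin{equation}\label{eq:displacement}
\dist\big(\Delta(v)_1-(b_j-a_i),\,e\Z\big)<1,\qquad|\Delta(v)_2-(j-i)|<1.
\end{equation}

Let $v'\in V$ give the pair $(i',j')$. The points $v$ and $v'$ differ only in their second coordinate, so $|v-v'|\leq w(|i-i'|+1)$. The distortion bound gives
\[
|\Delta(v)-\Delta(v')|\leq\eps_0|i-i'|+1.
\]
Together with \eqref{eq:displacement} for $v$ and for $v'$, this yields \eqref{eq:chain1} and \eqref{eq:chain2}. So $\Gamma$ is an $e$-chain for $(a,b)$.

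\textbf{3. Counting.}
Since $I$ has $Mw$ points, the projection of $\Gamma$ to the first coordinate has diameter at most $M$. Lemma~\ref{lem:sequences} gives $\#\Gamma\leq C_1e^{-\theta}M$. A row contains at most $w$ points of $I$, so each element of $\Gamma$ comes from at most $w$ points of $V$. Hence $\#V\leq C_1e^{-\theta}L$.
\end{proof}

Fix $n_0\geq3$ with
\[
C_2\sum_{n\geq n_0}e_n^{-\theta}<\frac12.
\]
Let $G_N$ be the set of $x$ such that $T^vx\in X_{n_0}$ for at least $\frac34N^d$ of the $v\in Q_N$. By \eqref{eq:measure} and the mean ergodic theorem, $\mu(G_N)\to1$.

\begin{corollary}\label{cor:ball}
If $r\geq n_0$, $L_r\leq N\leq w_{r+1}$ and $x\in G_N$, then
\[
\mu\big(\Ball_N(x,\eps_0,\cP_{n_0})\big)\leq\frac{4^d}{e_{r+1}}.
\]
\end{corollary}

\begin{proof}
Let $h:S\to Q_N$ be an $(\eps_0,N,\cP_{n_0})$-match from $x$ to $y$. Every $v\in S$ with $T^vx\in X_{n_0}$ belongs to $S_{n_0}$. Since $\eps_0<1/4$ and $x\in G_N$, we have $\#S_{n_0}\geq N^d/2$. The sequence $(L_n)$ is increasing, so Proposition~\ref{prop:main} applies for $n_0\leq n\leq r$ and gives
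\[
\#S_{r+1}\geq\#S_{n_0}-\sum_{n=n_0}^r\#(S_n\setminus S_{n+1})>0.
\]
Thus $Q_N$ meets an $(r+1)$-cube of $x$ and an $(r+1)$-cube of $y$ with the same index $k$.

By \eqref{eq:cubes}, the point $x$ leaves at most $2^d$ possibilities for $k$. For each $k$ there are at most $(2w_{r+1})^d$ vectors $c$ such that $c+K_{r+1,k}$ meets $Q_N$, and $T^cy\in B_{r+1}$ must hold for one of them. Since $\mu(B_{r+1})\leq1/(e_{r+1}w_{r+1}^d)$, the set of such $y$ has measure at most $4^d/e_{r+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonLK}}
Take any admissible sequence, and let $T$ be the rank one action of \S\ref{sec:construction}. Its towers have the required eccentricities and widths.

Suppose that $T$ is loosely Kronecker. Apply Definition~\ref{def:LK} with $\cP_{n_0}$, $\eps_0$ and $N=w_{r+1}$ for large $r$. The resulting set $E$ meets $G_N$, so Corollary~\ref{cor:ball} gives
\[
1-\eps_0<\mu(E)\leq\frac{4^d}{e_{r+1}}.
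\]
This contradicts $e_r\to\infty$. Since $T$ has zero entropy, it is not loosely Bernoulli.\qed

\section{Continuum many even Kakutani classes}\label{sec:continuum}

We distinguish the actions of \S\ref{sec:construction} by the number of balls needed to cover most of the space at a given scale. This idea is due to Ratner \cite{Rat} for flows, and it was extended to $\R^d$-actions by Kanigowski, Kunde, Vinhage and Wei \cite[\S4]{KKVW}. We first prove the discrete form of their invariance statement that we need.

\subsection{Invariance}

\begin{lemma}\label{lem:invariance}
Let $\varphi:X\to X'$ be an even Kakutani equivalence, $\cP'$ a partition of $X'$, and $\eps\in(0,1)$. There are a partition $\cP$ of $X$, a number $\delta\in(0,1)$ and, for all large $N$, a set $F_N\subset X$ with $\mu(F_N)>9/10$, such that
\[
\varphi\big(F_N\cap\Ball_N(x,\delta,\cP)\big)\subset\Ball_N(\varphi(x),\eps,\cP')\qquad\text{for all }x\in F_N.
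\]
\end{lemma}

\begin{proof}
Put $\eta=\eps/(20d)$, and take $N_0$ and $G$ as in Definition~\ref{def:even}. Shrink $G$, keeping $\mu(G)>1-2\eta$, so that $\alpha(x,u)$ takes finitely many values for $x\in G$ and $|u|\leq2N_0$. Partition $G$ according to the atom of $\cP'$ containing $\varphi(x)$ and the values $\alpha(x,u)$, $|u|\leq2N_0$. Together with $X\setminus G$ this defines $\cP$.

Let $\delta=\min(\eta,1/(4N_0))$. Let $F_N$ be the set of $x\in G$ such that $T^vx\in G$ for at least $(1-3\eta)N^d$ of the $v\in Q_N$. By the mean ergodic theorem, $\mu(F_N)>1-3\eta>9/10$ for large $N$.

Let $x,y\in F_N$, and let $h:S\to Q_N$ be a $(\delta,N,\cP)$-match from $x$ to $y$. Let $S^*$ be the set of $v\in S$ such that $T^vx\in G$ and both $v$ and $h(v)$ are at distance greater than $2\eta N$ from $\Z^d\setminus Q_N$. Then
\[
\#S^*\geq(1-\delta-3\eta-8d\eta)N^d\geq(1-\eps)N^d.
\]
For $v\in S^*$ we also have $T^{h(v)}y\in G$. If $N$ is large, then $|v|,|h(v)|\geq N_0$, and \eqref{eq:even} shows that $\alpha(x,v)$ and $\alpha(y,h(v))$ lie in $Q_N$. As $\alpha(x,\cdot)$ is injective, we may define
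\[
h'(\alpha(x,v))=\alpha(y,h(v)),\qquad v\in S^*.
\]
By the choice of $\cP$, the map $h'$ matches the $\cP'$-names of $\varphi(x)$ and $\varphi(y)$. It remains to bound its distortion.

Let $v,v'\in S^*$, and put $u=v'-v$ and $\bar u=h(v')-h(v)$. By the cocycle identity, the corresponding increments in the domain and in the range of $h'$ are
\[
\zeta=\alpha(T^vx,u),\qquad\bar\zeta=\alpha(T^{h(v)}y,\bar u).
\]
If $|u|\leq2N_0$, then $|\bar u-u|<1$, so $\bar u=u$. Since $T^vx$ and $T^{h(v)}y$ lie in the same atom of $\cP$, we get $\bar\zeta=\zeta$. If $|u|>2N_0$, then $N_0\leq|\bar u|\leq2|u|$, and \eqref{eq:even} gives
\[
|\bar\zeta-\zeta|\leq\eta|\bar u|+\delta|u|+\eta|u|\leq4\eta|u|\leq8\eta|\zeta|\leq\eps|\zeta|.
\]
Hence $h'$ is an $(\eps,N,\cP')$-match from $\varphi(x)$ to $\varphi(y)$.
\end{proof}

\subsection{An upper bound for covering numbers}
The next lemma complements Corollary~\ref{cor:ball}.

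\begin{lemma}\label{lem:cover}
Let $T$ be the action given by an admissible sequence. Consider a sequence of pairs $(r,N)$ along which
\[
r\to\infty,\qquad N/\Lambda_r\to\infty,\qquad N/w_{r+1}\to0.
\]
Fix $\cP$ and $\delta\in(0,1)$. For all pairs far enough along the sequence there are sets $E_k\subset X$, $0\leq k<e_{r+1}$, such that $E_k\subset\Ball_N(x,\delta,\cP)$ for all $x\in E_k$, and $\mu(\bigcup_kE_k)\to1$.
\end{lemma}

\begin{proof}
Take $Z_r$ as in \eqref{eq:approx}. Let $E_k$ be the set of $x\in X_{r+1}$ with the following two properties:
\begin{enumerate}[label=(\roman*)]
\item $p_{r+1}(x)+Q_N$ lies in $K_{r+1,k}$, at distance greater than $\Lambda_r$ from its complement;
\item $T^vx\in Z_r$ for at most $\delta N^d/3$ of the $v\in Q_N$.
\end{enumerate}
By Markov's inequality and \eqref{eq:measure},
\[
\mu\Big(\bigcup_kE_k\Big)\geq\mu(X_{r+1})\Big(1-\frac{N+2\Lambda_r}{w_{r+1}}\Big)^d-\frac{3\mu(Z_r)}\delta\longrightarrow1.
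\]

Let $x,y\in E_k$, and choose $u\in[0,\Lambda_r)^d$ with $p_{r+1}(y)+u-p_{r+1}(x)\in\Lambda_r\Z^d$. By (i), every box of the tiling \eqref{eq:rows} (with $n=r$) that meets $p_{r+1}(x)+Q_N$ or $p_{r+1}(y)+Q_N$ was kept in the construction. This tiling is invariant under $\Lambda_r\Z^d$. So $p_r(T^vx)=p_r(T^{v+u}y)$ whenever $v,v+u\in Q_N$.

Restrict the map $v\mapsto v+u$ to those $v$ for which, in addition, neither $T^vx$ nor $T^{v+u}y$ lies in $Z_r$. This leaves at least $(1-d\Lambda_r/N-2\delta/3)N^d$ points. By \eqref{eq:approx}, the restriction is a $(\delta,N,\cP)$-match as soon as $d\Lambda_r/N\leq\delta/3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:continuum}}
Since $e_n\to\infty$, we can choose integers $r_1<r'_1<r_2<r'_2<\cdots$ with
\[
e_{r'_j+1}\geq j\,e_{r_j+1}.
\]
We construct scales $N_j$ and, for each $\omega\in\{0,1\}^\N$, an admissible sequence $(w^\omega_n)$. Call $w_{n+1}=2^{n+2}\Lambda_n$ the default choice, and use it up to the index $r_1$.

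Suppose that $w^\omega_n$ has been defined for $n\leq r_j$ and depends only on $\omega_1,\dots,\omega_{j-1}$. Provisionally extend these finitely many sequences by the default choice up to the index $r'_j$. Let $N_j$ be $j$ times the largest resulting value of $\Lambda_{r'_j}$.
\begin{itemize}
\item If $\omega_j=1$, keep the provisional values and choose an admissible $w^\omega_{r'_j+1}\geq N_j$.
\item If $\omega_j=0$, discard them and choose an admissible $w^\omega_{r_j+1}\geq jN_j$.
\end{itemize}
In both cases take the smallest such value, and continue by the default choice up to the index $r_{j+1}$. Let $T_\omega$ be the resulting rank one action.

Suppose that $\omega$ and $\omega'$ differ in infinitely many places. After exchanging them if necessary, there is an infinite set $J$ with $\omega_j=0$ and $\omega'_j=1$ for $j\in J$. Assume that $\varphi$ is an even Kakutani equivalence from $T_\omega$ to $T_{\omega'}$. Denote by $\cP'$ and $G'_N$ the partition $\cP_{n_0}$ and the sets $G_N$ of $T_{\omega'}$. Apply Lemma~\ref{lem:invariance} to $\cP'$ and $\eps_0$, and let $\cP$, $\delta$ and $F_N$ be as in its conclusion.

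Lemma~\ref{lem:cover} applies to $T_\omega$ along the pairs $(r_j,N_j)$, $j\in J$. For large $j\in J$ and $N=N_j$, the sets
\[
E_k\cap F_N\cap\varphi^{-1}(G'_N),\qquad0\leq k<e_{r_j+1},
\]
cover more than half of the space. One of them, say $E$, has measure at least $1/(2e_{r_j+1})$. Take $x\in E$. By Lemmas~\ref{lem:cover} and~\ref{lem:invariance},
\[
\varphi(E)\subset\Ball_N(\varphi(x),\eps_0,\cP').
\]
For $T_{\omega'}$ we have $L_{r'_j}\leq N\leq w_{r'_j+1}$ and $\varphi(x)\in G'_N$. Corollary~\ref{cor:ball} therefore gives
\[
\frac1{2e_{r_j+1}}\leq\mu(E)\leq\frac{4^d}{e_{r'_j+1}}\leq\frac{4^d}{j\,e_{r_j+1}},
\]
which is false for large $j$.

So $T_\omega$ and $T_{\omega'}$ are not evenly Kakutani equivalent. There are continuum many sequences in $\{0,1\}^\N$ that pairwise differ in infinitely many places, and Theorem~\ref{thm:continuum} follows.\qed

\end{document}
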